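\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{aspta}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\argmax}{\mathop{\mathrm{argmax}}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\cl}{\mathop{\mathrm{cl}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ps}{\mathbf{P}^\star}

\begin{document}

\title{Consistent order estimation by one-sided chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let i.i.d.\ observations be drawn from a density that belongs to one of an
increasing sequence of models. Gassiat and van Handel proved that penalized
likelihood identifies the smallest such model almost surely, with no prior
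bound on its index, and that the least penalty that achieves this grows like
$\log\log n$. We give a short proof of their theorem from first principles.
The likelihood ratio is approximated by a decreasing sequence of upper
brackets. Every increment of this sequence is nonpositive, and so has a
sub-Gaussian upper tail under a second moment assumption alone. This removes
the adaptive truncation argument on which the earlier proof depends. A single
deviation bound then excludes both overestimation and underestimation of the
order. The same device yields the minimality of the penalty.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that the common density $f^\star$ of i.i.d.\ observations
$X_1,X_2,\ldots$ belongs to the union of models
$\M_1\subseteq\M_2\subseteq\cdots$. The first index $q^\star$ at which
$f^\star$ appears is its order. A standard way to estimate the order is to
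maximize over $q$ the quantity
$$
  \sup_{f\in\M_q}\ell_n(f)-\pen(n,q),
$$
where $\ell_n$ is the log-likelihood of the first $n$ observations. One would
like to know how slowly the penalty may grow if the maximizer is to equal
$q^\star$ eventually, with probability one.

When only finitely many regular models compete, the law of the iterated
logarithm gives the answer $\log\log n$, as was observed for autoregressions
by Hannan and Quinn \cite{HQ79}. The problem is harder when all orders
compete at once. For Markov chains, Csisz\'ar and Shields \cite{CS00} showed
that the BIC penalty remains consistent, and van Handel \cite{vH11} studied
penalties of order $\log\log n$. For i.i.d.\ observations, Gassiat and van
Handel \cite{GvH13} proved a general consistency theorem that assumes only a
bound on the local bracketing entropy of the models, and showed that the
$\log\log n$ rate cannot be lowered.

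The proof of consistency in \cite{GvH13} rests on the uniform Bernstein
inequality of van de Geer \cite[Theorem 5.11]{vdG00} and on its application
to likelihoods \cite[Theorem 7.4]{vdG00}. To these are added a version of
Etemadi's inequality, which gives uniformity in time, and a separate uniform
law of large numbers, which deals with the orders below $q^\star$. Most of
the difficulty lies in the first ingredient. It is proved by chaining with
\emph{adaptive truncation}, a method due to Bass \cite{Bas85} and Ossiander
\cite{Oss87}: as the links of the chain are controlled only in $L^2$, each
link is cut off at its own level, and the discarded pieces are estimated
separately. Truncation levels are still present in the streamlined treatment
of van de Geer and Lederer \cite{vdGL13}, and recent work on order selection
continues to rely on van de Geer's inequalities \cite{Men26}.

The point of this paper is that the links need not be truncated. If a
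function is approximated from above by a decreasing sequence of brackets,
then every link is nonpositive. Centered sums of nonpositive square
integrable variables have sub-Gaussian upper tails, and upper tails are all
that we need. The chaining argument is therefore the same as for a Gaussian
process (Lemma \ref{lem:chain}). As it works directly with exponential
moments, Doob's inequality makes it uniform in time at no extra cost.
Moreover, we keep the negative drift of the log-likelihood ratio in the final
estimate, so that small orders require no separate argument. The resulting
proof of consistency consists of Appendix \ref{sec:pfupper} and the first
proof in Appendix \ref{sec:pfconsist}. It uses no probabilistic result beyond
Doob's maximal inequality and the Borel--Cantelli lemma. The chaining lemma
also reduces the minimality of the penalty to the law of the iterated
logarithm in $\mathbb{R}^k$, where \cite{GvH13} invokes Ossiander's law for
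classes of functions.

Let us indicate what is borrowed. The theorems are those of \cite{GvH13},
apart from the drift term in Theorem \ref{thm:upper}. So are the union bound
over orders and dyadic blocks of time, and the local expansion of the
likelihood in Appendix \ref{sec:pflower}. Nested brackets are standard
\cite{Oss87,vdGL13}, as is peeling over Hellinger balls \cite{vdG00}. The
tail bound for variables of one sign is classical; see \cite{Mau03}. The
closest precursors of our deviation bound are the one-sided inequalities of
Shen and Wong \cite{SW94} and Wong and Shen \cite{WS95}, which build on
Ossiander's chaining. From the latter paper we take the idea of modifying the
logarithm near zero. Our contribution is to use the sign of the links in
place of truncation. We have not found this in the literature, although so
elementary an observation may have been made before.

Section \ref{sec:pathwise} fixes notation and states the upper and lower
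bounds for the likelihood ratio. Section \ref{sec:consist} contains the
consistency theorem and the statement on minimal penalties. All proofs are
collected in the appendices.

\section{Pathwise fluctuations of the likelihood}
\label{sec:pathwise}

\subsection{Setting and notation}

We work in the framework of \cite{GvH13}. For $q,n\ge1$, let $\M_q^n$ be a
set of strictly positive probability densities on a measure space
$(E,\mathcal{E},\mu)$. These sets increase with $q$ and with $n$, and
$\M_q=\bigcup_n\M_q^n$. Under $\Ps$, the variables $X_1,X_2,\ldots$ are
i.i.d.\ with a density $f^\star$ that belongs to $\M_{q^\star}$ but not to
the $L^1(\mu)$-closure of $\M_{q^\star-1}$ (with $\M_0=\varnothing$). Put
$$
  Pg=\int gf^\star d\mu,\qquad
  S_n(g)=\sum_{i=1}^n\{g(X_i)-Pg\},\qquad
  \ell_n(f)=\sum_{i=1}^n\log f(X_i).
$$
The norm and inner product of $L^2=L^2(f^\star d\mu)$ are denoted by
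$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The Hellinger distance from $f$
to $f^\star$ is $h(f)=\|\sqrt{f/f^\star}-1\|$, so that
\begin{equation}
\label{eq:drift}
  P\big(\sqrt{f/f^\star}-1\big)=-\tfrac12h(f)^2.
\end{equation}
A \emph{bracket} $[l,u]$ of width $\delta$ is the set of functions lying
pointwise between two measurable functions $l\le u$ with
$\|u-l\|\le\delta$. We write $\mathcal{N}(\Q,\delta)$ for the least number of
such brackets that cover a class $\Q$. Brackets that do not meet $\Q$ are
always discarded.

As in \cite{GvH13}, suprema of likelihoods over uncountable classes are
essential suprema. Our upper bounds hold for all $f$ simultaneously outside a
single null set, so they apply to essential suprema as well.

\subsection{Upper bound}

The size of the models is measured through the classes
$$
  \mathcal{H}_q^n(\varepsilon)=
  \{\sqrt{f/f^\star}:f\in\M_q^n,\ h(f)\le\varepsilon\}.
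$$

\begin{aspta}
There are nondecreasing functions $K(n)\ge1$ and $\eta(q)\ge q$ such that,
for all large $n$, all $q\ge q^\star$ and all $0<\delta\le\varepsilon$,
$$
  \mathcal{N}(\mathcal{H}_q^n(\varepsilon),\delta)\le
  \left(\frac{K(n)\varepsilon}{\delta}\right)^{\eta(q)}.
$$
\end{aspta}

Throughout the paper we set $L(n)=\log K(2n)\vee\log\log n$.

\begin{thm}
\label{thm:upper}
There is a universal constant $C$ such that, under Assumption A, the
following holds $\Ps$-a.s. For all large $n$,
\begin{equation}
\label{eq:upper}
  \ell_n(f)-\ell_n(f^\star)\le C\eta(q)L(n)-\frac n2\,h(f)^2
  \quad\text{for all }q\ge q^\star\text{ and }f\in\M_q^n.
\end{equation}
In particular,
$$
  \limsup_{n\to\infty}\frac1{L(n)}\sup_{q\ge q^\star}\frac1{\eta(q)}
  \bigg\{\sup_{f\in\M_q^n}\ell_n(f)-\sup_{f\in\M_{q^\star}^n}\ell_n(f)
  \bigg\}\le C.
$$
\end{thm}

The second assertion is \cite[Theorem 2.3]{GvH13}. It follows from the first
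because $f^\star\in\M_{q^\star}^n$ for large $n$. We prove \eqref{eq:upper}
in Appendix \ref{sec:pfupper}.

\subsection{Lower bound}
\label{sec:lower}

In this subsection the models do not depend on $n$. For $h(f)>0$ let
$d_f=(\sqrt{f/f^\star}-1)/h(f)$, which is a unit vector in $L^2$. Define
$$
  \D_q(\varepsilon)=\{d_f:f\in\M_q,\ 0<h(f)\le\varepsilon\},\quad
  \D_q=\bigcup_{\varepsilon>0}\D_q(\varepsilon),\quad
  \bar\D_q=\bigcap_{\varepsilon>0}\cl\D_q(\varepsilon),
$$
with closures taken in $L^2$. Let $\bar\D_q^c$ be the set of
\emph{continuously accessible} $d\in\bar\D_q$: those for which there is a
path $(f_s)_{0<s\le1}$ in $\M_q$ such that $s\mapsto h(f_s)$ is positive and
continuous, while $h(f_s)\to0$ and $\|d_{f_s}-d\|\to0$ as $s\to0$. For $g$ in
$B=\{g\in L^2:\|g\|\le1,\ Pg=0\}$, put
$$
  \Phi_q(g)=\sup_{d\in\bar\D_q}\langle d,g\rangle_+^2,\qquad
  \Phi_q^c(g)=\sup_{d\in\bar\D_q^c}\langle d,g\rangle_+^2,
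$$
where an empty supremum is zero. The next result is
\cite[Theorem 2.6]{GvH13}.

\begin{thm}
\label{thm:lower}
Let $q^\star\le p<q$. Suppose that
$\int_0^1\sqrt{\log\mathcal{N}(\D_q,u)}\,du<\infty$, and that $\D_q$ has an
envelope $D$ with $PD^{2+\alpha}<\infty$ for some $\alpha>0$. Then
$\Ps$-a.s.
\begin{align*}
  \sup_{g\in B}\{\Phi_q^c(g)-\Phi_p(g)\}
  &\le\limsup_{n\to\infty}\frac1{\log\log n}
  \bigg\{\sup_{f\in\M_q}\ell_n(f)-\sup_{f\in\M_p}\ell_n(f)\bigg\}\\
  &\le\sup_{g\in B}\{\Phi_q(g)-\Phi_p^c(g)\}.
\end{align*}
The leftmost quantity is positive if
$\bar\D_q^c\setminus\bar\D_p\ne\varnothing$.
\end{thm}

This theorem is proved in Appendix \ref{sec:pflower}. It plays no role in the
proof of consistency.

\section{Strongly consistent order estimation}
\label{sec:consist}

We turn to the estimator
$$
  \hat q_n=\argmax_{q\ge1}
  \bigg\{\sup_{f\in\M_q^n}\ell_n(f)-\pen(n,q)\bigg\},
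$$
in which $q$ ranges over all positive integers. The main theorem
\cite[Theorem 3.1]{GvH13} reads as follows.

\begin{thm}
\label{thm:consist}
Let Assumption A hold with $\log K(n)=o(n)$. Suppose that $\pen(n,q)$
increases with $q$, that $\pen(n,q)=o(n)$ for each $q\le q^\star$, and that
\begin{equation}
\label{eq:pen}
  \lim_{n\to\infty}\sup_{q>q^\star}
  \frac{\eta(q)L(n)}{\pen(n,q)-\pen(n,q^\star)}=0.
\end{equation}
Then $\Ps$-a.s.\ $\hat q_n=q^\star$ for all large $n$.
\end{thm}

\begin{rem}
In the arXiv version of \cite{GvH13}, the condition $\pen(n,q)=o(n)$ is
printed for $q<q^\star$ only. This is a slip: the proof given there also uses
it for $q=q^\star$, and that case cannot be omitted. Indeed, let
$f_1\ne f^\star$ be positive densities on a two-point space, and take
$\M_1=\{f_1\}$ and $\M_q=\{f_1,f^\star\}$ for $q\ge2$. With $K=2$,
$\eta(q)=q$, $\pen(n,1)=0$ and $\pen(n,q)=qn^2$ for $q\ge2$, all the printed
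hypotheses hold. Yet $\hat q_n=1$ for large $n$, while $q^\star=2$.
\end{rem}

Together, Theorems \ref{thm:lower} and \ref{thm:consist} identify the minimal
growth rate of the penalty \cite[Corollaries 3.2 and 3.3]{GvH13}.

\begin{cor}
\label{cor:minimal}
Suppose that $\M_q^n=\M_q$ for all $n$, and let
$\pen(n,q)=\eta(q)\varpi(n)$ with $\eta$ positive and strictly increasing.
\begin{enumerate}
\item If Assumption A holds with this $\eta$ and a constant $K$, and if
$\varpi(n)=o(n)$ and $\varpi(n)/\log\log n\to\infty$, then
$\hat q_n\to q^\star$ $\Ps$-a.s.
\item Suppose that some $q>q^\star$ satisfies the hypotheses of Theorem
\ref{thm:lower}, and that $\bar\D_q^c\setminus\bar\D_{q^\star}\ne\varnothing$.
If $\varpi(n)=c\log\log n$ with $c>0$ small enough, then $\Ps$-a.s.\
$\hat q_n\ne q^\star$ for infinitely many $n$.
\end{enumerate}
\end{cor}

Both results are proved in Appendix \ref{sec:pfconsist}. To apply them to
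location mixtures, as is done in \cite{GvH13}, one must verify their
hypotheses. That is a separate geometric problem, treated in
\cite{GvH14,GvH13}, and we do not revisit it.

\appendix

\section{Proof of Theorem \ref{thm:upper}}
\label{sec:pfupper}

We begin with the Chernoff bound in maximal form. Let $\phi(z)=e^z-1-z$.
Given $v\in L^2$, $s,t>0$ and $N\ge1$, put $\lambda=s^{-1}\sqrt{2t/N}$. Then
\begin{equation}
\label{eq:chernoff}
  P\phi(\lambda v)\le\frac{\lambda^2s^2}{2}
  \quad\Longrightarrow\quad
  \Ps\Big[\max_{n\le N}S_n(v)>s\sqrt{2Nt}\Big]\le e^{-t}.
\end{equation}
Indeed, the hypothesis gives
$Pe^{\lambda v}\le\exp(\lambda Pv+\lambda^2s^2/2)$. By Doob's inequality for
the submartingale $e^{\lambda S_n(v)}$, the probability is at most
$\exp(-\lambda s\sqrt{2Nt}+N\lambda^2s^2/2)=e^{-t}$.

As $\phi(z)\le z^2/2$ for $z\le0$, \emph{the hypothesis of
\eqref{eq:chernoff} holds for every $t$ as soon as $v\le0$ and $\|v\|\le s$}.
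This is the fact behind the following lemma.

\begin{lem}[One-sided chaining]
\label{lem:chain}
Let $\Q\subset L^2$ and $\sigma>0$. For each $j\ge0$, fix a cover of $\Q$ by
at most $N_j$ brackets of width $2^{-j}\sigma$, and put
$J=\sum_{j\ge0}2^{-j}\sqrt{\log N_j}$. For each $g\in\Q$, let $u_g$ be the
upper end of a bracket that contains $g$ in the cover of level $0$. Then for
any $N\ge1$ and $x>0$, with probability at least $1-e^{-x}$,
$$
  S_n(g)\le S_n(u_g)+6\sigma\sqrt N\,(1+J+\sqrt x)
  \quad\text{for all }g\in\Q\text{ and }n\le N.
$$
\end{lem}

\begin{proof}
Given $g$, choose at each level a bracket that contains it, and let $u_j$ be
the pointwise minimum of the upper ends chosen at levels $0,\ldots,j$. Then
$$
  u_g=u_0\ge u_1\ge u_2\ge\cdots\ge g,\qquad
  \|u_j-g\|\le2^{-j}\sigma.
$$
The link $v_j=u_j-u_{j-1}$ therefore satisfies $v_j\le0$ and
$\|v_j\|\le2^{1-j}\sigma$. As $g$ varies, $v_j$ runs through at most
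$N_0\cdots N_j$ functions. Apply \eqref{eq:chernoff} to each of them with
$t_j=x+j+\log(N_0\cdots N_j)$. Outside an event of probability at most
$\sum_{j\ge1}e^{-x-j}\le e^{-x}$, we obtain
$$
  S_n(v_j)\le2^{1-j}\sigma\sqrt{2Nt_j}
  \quad\text{for all }g\in\Q,\ j\ge1\text{ and }n\le N.
$$
Since $g\le u_k$, it follows that
$$
  S_n(g)\le S_n(u_k)+nP(u_k-g)
  \le S_n(u_g)+\sigma\sqrt{2N}\sum_{j=1}^k2^{1-j}\sqrt{t_j}+n2^{-k}\sigma.
$$
Let $k\to\infty$, and note that
\[
  \sum_{j\ge1}2^{1-j}\sqrt{t_j}\le
  \sum_{j\ge1}2^{1-j}\bigg(\sqrt x+\sqrt j+\sum_{i=0}^j\sqrt{\log N_i}\bigg)
  \le2\sqrt x+3+4J.\qedhere
\]
\end{proof}

Next we apply the lemma to the likelihood in a single model.

\begin{prop}
\label{prop:dev}
Let $\mathcal{F}$ be a set of probability densities, and suppose that the
classes
$\mathcal{H}(\varepsilon)=\{\sqrt{f/f^\star}:f\in\mathcal{F},\
h(f)\le\varepsilon\}$ satisfy
$\mathcal{N}(\mathcal{H}(\varepsilon),\delta)\le(K\varepsilon/\delta)^p$ for
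all $0<\delta\le\varepsilon$, where $K,p\ge1$. Let $N\ge1$ and
$x\ge p(1+\log K)$. Then with probability at least $1-4e^{-x}$,
$$
  \ell_n(f)-\ell_n(f^\star)\le C_0x-\frac n2\,h(f)^2
  \quad\text{for all }f\in\mathcal{F}\text{ and }N/2\le n\le N,
$$
where $C_0$ is a universal constant.
\end{prop}

\begin{proof}
Let $\psi(y)=\log y$ for $y\ge1$ and $\psi(y)=y-1$ for $y\le1$. This function
is increasing and $1$-Lipschitz, so it maps brackets to brackets without
increasing their width. As $\log y\le\psi(y)\le y-1$ for $y\ge0$, identity
\eqref{eq:drift} gives
\begin{equation}
\label{eq:lik}
  \ell_n(f)-\ell_n(f^\star)\le2S_n(\psi(g))-nh(f)^2,\qquad
  g=\sqrt{f/f^\star}.
\end{equation}
We also have
\begin{equation}
\label{eq:psi}
  \phi(\lambda\psi(y))\le\tfrac12\lambda^2(y-1)^2
  \quad\text{for }0<\lambda\le1.
\end{equation}
For $y\le1$ this is again the bound $\phi(z)\le z^2/2$, $z\le0$. For $y\ge1$
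it follows from $\phi(z)\le(e^z-1)^2/2$, $z\ge0$, and
$y^\lambda-1\le\lambda(y-1)$.

\textbf{Step 1} (\emph{one ball}). Let $a=272$. Fix an integer $r\ge1$, and
put $\varepsilon=\varepsilon_r=a\sqrt{rx/N}$. For each $j\ge0$, cover
$\mathcal{H}(\varepsilon)$ by at most $N_j=(2^jK)^p$ brackets of width
$2^{-j}\varepsilon$. As $\log N_j\le(1+j)x$, we have $J\le3\sqrt x$. Apply
Lemma \ref{lem:chain} to the images of these covers under $\psi$, with $rx$
in place of $x$. With probability at least $1-e^{-rx}$, all
$g\in\mathcal{H}(\varepsilon)$ and $n\le N$ satisfy
$$
  S_n(\psi(g))\le S_n(\psi(u_g))+30\,\varepsilon\sqrt{Nrx}
  =S_n(\psi(u_g))+30\,arx,
$$
where $u_g$ is the upper end of a level $0$ bracket containing $g$.

There are at most $K^p\le e^{rx}$ functions $u_g$, and
$\|u_g-1\|\le2\varepsilon$. By \eqref{eq:psi}, we may apply
\eqref{eq:chernoff} to each $\psi(u_g)$ with $s=2\varepsilon$ and $t=2rx$,
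for then $\lambda=1/a\le1$. Thus, with probability at least $1-e^{-rx}$, we
have $S_n(\psi(u_g))\le4arx$ for all $g$ and $n\le N$. Altogether, with
probability at least $1-2e^{-rx}$,
\begin{equation}
\label{eq:ball}
  S_n(\psi(g))\le34\,arx
  \quad\text{for all }g\in\mathcal{H}(\varepsilon_r)\text{ and }n\le N.
\end{equation}

\textbf{Step 2} (\emph{all balls}). As $x\ge1$, the bound \eqref{eq:ball}
holds for every $r$ outside an event of probability at most
$2\sum_{r\ge1}e^{-rx}\le4e^{-x}$. Given $f\in\mathcal{F}$, take the least
$r\ge1$ with $h(f)\le\varepsilon_r$. For $N/2\le n\le N$ we then have
$(r-1)x\le Nh(f)^2/a^2\le2nh(f)^2/a^2$. Hence \eqref{eq:lik} and
\eqref{eq:ball} give
$$
  \ell_n(f)-\ell_n(f^\star)\le68\,arx-nh(f)^2
  \le68\,ax-\Big(1-\frac{136}{a}\Big)nh(f)^2.
$$
This is the claim, with $C_0=68a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For large $m$ and each $q\ge q^\star$, apply Proposition \ref{prop:dev} with
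$$
  \mathcal{F}=\M_q^{2^m},\qquad N=2^m,\qquad
  x=x_{m,q}=\eta(q)\{\log K(2^m)+2\log m\}.
$$
Since $\eta(q)\ge q$, the exceptional probabilities are at most $4m^{-2q}$,
which is summable over $m\ge2$ and $q\ge1$. By the Borel--Cantelli lemma,
$\Ps$-a.s.\ the conclusion of the proposition holds for all large $m$ and all
$q\ge q^\star$. If $n$ is large and $2^{m-1}<n\le2^m$, then
$\M_q^n\subseteq\M_q^{2^m}$ and $x_{m,q}\le4\eta(q)L(n)$ for every $q$. This
proves \eqref{eq:upper} with $C=4C_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}
\label{sec:pflower}

Let $I_n=S_n/\sqrt{2n\log\log n}$. We use the classical law of the iterated
logarithm in finite dimensions \cite{Fin71}: \emph{if
$v_1,\ldots,v_k\in L^2$, then $\Ps$-a.s.\ the sequence
$(I_n(v_1),\ldots,I_n(v_k))$ is bounded, and its set of cluster points is
$\{(\langle v_1,g\rangle,\ldots,\langle v_k,g\rangle):g\in B\}$.}

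The hypotheses of Theorem \ref{thm:lower} are in force throughout this
appendix. For a given sample path and $g\in B$, call an increasing sequence
of times a \emph{$g$-sequence} if
$\sup_{d\in\D_q}|I_n(d)-\langle d,g\rangle|\to0$ along it. The first lemma is
Ossiander's law of the iterated logarithm \cite{Oss87} for the class $\D_q$.
We deduce it from Lemma \ref{lem:chain}.

\begin{lem}
\label{lem:lil}
$\Ps$-a.s., there is a $g$-sequence for every $g\in B$, and every increasing
sequence of times contains a $g$-sequence for some $g\in B$.
\end{lem}

\begin{proof}
For each $\sigma\in\{1,\frac12,\frac13,\ldots\}$, fix a minimal cover of
$\D_q$ by brackets of width $\sigma$, and let $[l_d,u_d]$ be one that
contains $d$. Apply Lemma \ref{lem:chain} to $\D_q$ and to $-\D_q$, with
$N_j=\mathcal{N}(\D_q,2^{-j}\sigma)$, $N=2^m$ and $x=2\log m$. The entropy
condition makes $J$ finite. As $6\sqrt2<9$, the Borel--Cantelli lemma shows
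that $\Ps$-a.s., for all large $n$,
$$
  I_n(l_d)-9\sigma\le I_n(d)\le I_n(u_d)+9\sigma
  \quad\text{for all }d\in\D_q.
$$
Let $\mathcal{U}$ be the countable set of ends of the brackets $[l_d,u_d]$,
over all $\sigma$. If $I_n(v)\to\langle v,g\rangle$ for every
$v\in\mathcal{U}$ along some sequence, then along that sequence
$\limsup\sup_d|I_n(d)-\langle d,g\rangle|\le10\sigma$ for every $\sigma$. It
is thus a $g$-sequence.

Almost surely, the finite-dimensional law holds for all finite subsets of
$\mathcal{U}$ at once. A diagonal choice of times gives the first assertion.
For the second, extract a subsequence along which $I_n(v)$ converges for each
$v\in\mathcal{U}$. On every finite subset of $\mathcal{U}$ the limit has the
form $\langle\,\cdot\,,g\rangle$ with $g\in B$. As $B$ is weakly compact, one
$g$ serves for all of $\mathcal{U}$.
\end{proof}

For $r\in\{p,q\}$, define
$\Lambda_n^r=\{\sup_{f\in\M_r}\ell_n(f)-\ell_n(f^\star)\}/\log\log n$, which
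is nonnegative for $n\ge3$. The second lemma condenses
\cite[Propositions B.4--B.6]{GvH13}.

\begin{lem}
\label{lem:expand}
$\Ps$-a.s., for every $g\in B$ and along every $g$-sequence,
$$
  \Phi_r^c(g)\le\liminf\Lambda_n^r\le\limsup\Lambda_n^r\le\Phi_r(g).
$$
\end{lem}

\begin{proof}
Let $a_n=\sqrt{(\log\log n)/(2n)}$. We first note that $\Ps$-a.s.
\begin{equation}
\label{eq:lln}
  a_n\max_{i\le n}D(X_i)\to0,\qquad
  \sup_{d\in\D_q}\bigg|\frac1n\sum_{i=1}^nd(X_i)^2-1\bigg|\to0.
\end{equation}
The first limit holds because $D(X_n)=o(n^{1/(2+\alpha)})$ by the
Borel--Cantelli lemma. For the second, cover $\D_q$ by finitely many brackets
$[l,u]$ of width $\sigma$, and fix some $d_0\in\D_q$ in each. Any
$d\in\D_q$ in the same bracket satisfies $|d^2-d_0^2|\le2D(u-l)$, and the
right side has mean at most $2\|D\|\sigma$. Apply the strong law to $d_0^2$
and $D(u-l)$, and let $\sigma\to0$.

Now let $n$ run through a $g$-sequence. For $f\in\M_r$ with $h(f)>0$, write
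$h(f)=ta_n$ and $y_i=h(f)d_f(X_i)$. By \eqref{eq:drift},
$$
  \ell_n(f)-\ell_n(f^\star)=2\sum_{i=1}^n\log(1+y_i),\qquad
  2\sum_{i=1}^ny_i=\Big\{2tI_n(d_f)-\frac{t^2}2\Big\}\log\log n.
$$
As $\log(1+y)\le y$ and $\sup_dI_n(d)\le1+o(1)$, for large $n$ every $f$ with
$t>5$ has $\ell_n(f)<\ell_n(f^\star)$. Such $f$ do not contribute to
$\Lambda_n^r$. Uniformly over $f$ with $t\le5$, \eqref{eq:lln} gives
$\max_i|y_i|\to0$ and $\sum_iy_i^2=(t^2/2+o(1))\log\log n$. Since
$2\log(1+y)=2y-y^2+o(y^2)$, we obtain, with the same uniformity,
\begin{equation}
\label{eq:expand}
  \frac{\ell_n(f)-\ell_n(f^\star)}{\log\log n}
  =2t\langle d_f,g\rangle-t^2+o(1).
\end{equation}

It follows that
$\Lambda_n^r\le\sup_{d\in\D_r(5a_n)}\langle d,g\rangle_+^2+o(1)$. The sets
$\cl\D_r(\varepsilon)$ are compact, because their bracketing numbers are
finite, and they decrease to $\bar\D_r$ as $\varepsilon\downarrow0$. The
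right side therefore tends to $\Phi_r(g)$.

Conversely, let $d\in\bar\D_r^c$ and $0<t\le1$. The intermediate value
theorem, applied along a path leading to $d$, provides nonrandom $f_n\in\M_r$
with $h(f_n)=ta_n$ for large $n$ and $d_{f_n}\to d$. Then \eqref{eq:expand}
gives $\liminf\Lambda_n^r\ge2t\langle d,g\rangle-t^2$. Taking the supremum
over $t$ and $d$ yields $\liminf\Lambda_n^r\ge\Phi_r^c(g)$. Countable dense
sets of $t$ and $d$ suffice here, so the exceptional null set does not depend
on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The quantity to be bounded is $\limsup_n(\Lambda_n^q-\Lambda_n^p)$. For the
lower bound, apply Lemma \ref{lem:expand} along a $g$-sequence, for each
$g\in B$. For the upper bound, apply it along a $g$-sequence extracted from a
sequence that attains the limit superior. Lemma \ref{lem:lil} supplies these
sequences.

Finally, let $g\in\bar\D_q^c\setminus\bar\D_p$. Since $\|d_f\|=1$ and
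$Pd_f=-h(f)/2$, we have $\|g\|=1$ and $Pg=0$. Hence $g\in B$ and
$\Phi_q^c(g)=1$. On the other hand, $\bar\D_p$ is a closed set of unit
vectors that does not contain $g$, and $\langle d,g\rangle=1-\|d-g\|^2/2$ on
this set. Thus $\Phi_p(g)<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:consist}}
\label{sec:pfconsist}

\begin{proof}[Proof of Theorem \ref{thm:consist}]
Let $V_n(q)=\sup_{f\in\M_q^n}\ell_n(f)-\ell_n(f^\star)$. As
$V_n(q^\star)\ge0$ for large $n$, it suffices to show that $\Ps$-a.s., for
all large $n$,
\begin{equation}
\label{eq:goal}
  V_n(q)<\pen(n,q)-\pen(n,q^\star)\quad\text{for all }q\ne q^\star.
\end{equation}
For $q>q^\star$, \eqref{eq:upper} gives $V_n(q)\le C\eta(q)L(n)$, and
\eqref{eq:goal} follows from \eqref{eq:pen}.

For $q<q^\star$, recall that $\int|f-f^\star|\,d\mu\le2h(f)$ by the
Cauchy--Schwarz inequality. As $f^\star$ is not in the closure of
$\M_{q^\star-1}$, there is $h_0>0$ such that $h(f)\ge h_0$ on
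$\M_{q^\star-1}$. Since $\M_q^n\subseteq\M_{q^\star}^n$, \eqref{eq:upper}
gives
$$
  V_n(q)\le C\eta(q^\star)L(n)-\frac n2\,h_0^2.
$$
Both $L(n)$ and the right side of \eqref{eq:goal} are $o(n)$, so
\eqref{eq:goal} holds in this case too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimal}]
The ratio $\eta(q)/\{\eta(q)-\eta(q^\star)\}$ over $q>q^\star$ is largest at
$q=q^\star+1$. The first part is therefore a special case of Theorem
\ref{thm:consist}. For the second, Theorem \ref{thm:lower} with $p=q^\star$
gives a nonrandom $\Gamma>0$ such that
$\limsup_n\{V_n(q)-V_n(q^\star)\}/\log\log n\ge\Gamma$ $\Ps$-a.s. If
$c\{\eta(q)-\eta(q^\star)\}<\Gamma$, the penalized likelihood of order $q$
exceeds that of order $q^\star$ infinitely often.
\end{proof}

\end{document}
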